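\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[Congruences modulo powers of $3$ for $c\phi_6(n)$]{A short proof of the congruences modulo powers of $3$ for $6$-colored generalized Frobenius partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andrews' function $c\phi_6(n)$ counts the generalized Frobenius partitions of $n$ in six colors. In $2025$, Chen and Yin proved Tang's conjecture that $3^{\lfloor\alpha/2\rfloor+2}$ divides $c\phi_6(n)$ whenever $\alpha\geq1$ and $4n\equiv1\pmod{3^\alpha}$. They used the localization method and eighteen relations verified by computer. We give a short proof from the classical identities for the Borweins' cubic theta functions. It needs no machine computation, no recurrences, and no estimates for $3$-adic orders of coefficients.
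\end{abstract}

\maketitle

\section{Introduction}

Let $p(n)$ count the partitions of $n$. Ramanujan \cite{Ramanujan} found that $p(5n+4)$, $p(7n+5)$ and $p(11n+6)$ are always divisible by $5$, $7$ and $11$, respectively. Watson \cite{Watson} extended the first two congruences to arbitrary powers of the prime, and Atkin \cite{Atkin} extended the third.

In 1984, Andrews \cite{Andrews} placed $p(n)=c\phi_1(n)$ in a family of functions $c\phi_k(n)$. Take $k$ copies of the non-negative integers, one in each of $k$ colors, and order their union by size and then by color. Then $c\phi_k(n)$ is the number of arrays
\[
\begin{pmatrix}a_1&\cdots&a_r\\ b_1&\cdots&b_r\end{pmatrix},
\qquad n=r+\sum_{i=1}^r(a_i+b_i),
\]
whose rows are strictly decreasing sequences of colored integers. These arrays are the $k$-colored generalized Frobenius partitions of $n$. Andrews' formula for their generating function, written symmetrically, is
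\begin{equation}\label{andrews}
\sum_{n=0}^\infty c\phi_k(n)q^n=\prod_{n=1}^\infty\frac1{(1-q^n)^k}
\sum_{\substack{m_1,\dots,m_k\in\Z\\ m_1+\dots+m_k=0}}q^{(m_1^2+\dots+m_k^2)/2}.
\end{equation}

For $k=6$, Baruah and Sarmah \cite{BS} conjectured that $27$ divides $c\phi_6(3n+2)$. Xia \cite{Xia} proved this and conjectured the same for $c\phi_6(9n+7)$, a case settled by Hirschhorn \cite{Hirschhorn}. Gu, Wang and Xia \cite{GWX} reached the modulus $3^7$ and predicted congruences modulo every power of $3$. Tang \cite{Tang} conjectured the following explicit family, and Chen and Yin \cite[Theorem 1.1]{CY} proved it.

\begin{theorem}\label{main}
For $\alpha\geq1$, let $\lambda_\alpha=(3^\alpha+1)/4$ if $\alpha$ is odd, and $\lambda_\alpha=(3^{\alpha+1}+1)/4$ if $\alpha$ is even. Then, for all $n\geq0$,
\[
c\phi_6(3^\alpha n+\lambda_\alpha)\equiv0\pmod{3^{\lfloor\alpha/2\rfloor+2}}.
\]
\end{theorem}

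The proof in \cite{CY}, the only earlier one known to us, applies the localization method of Banerjee and Smoot \cite{BanS} on $\Gamma_0(12)$. It starts from two modular equations and eighteen relations verified by computer, and carries bounds for $3$-adic orders through several inductions.

We work instead with power series in the quotient $u=c(q)/a(q)$ of two cubic theta functions. The substitution $q\mapsto q^{1/3}$ sends $\Z[[u^3]]$ into $\Z[[u]]$, and the operator $U_3$ then just keeps every third power of $u$. Since $u$ is divisible by $3$, the congruences can be read off from the first power that is kept. Apart from \eqref{andrews}, the proof quotes only Euler's pentagonal number theorem and the classical identities in Lemma \ref{cubic}.

Several ingredients come from earlier work. Hirschhorn \cite{Hirschhorn} already used $a(q)$ in the first $3$-dissection of the generating function of $c\phi_6(n)$, and we claim no novelty for the identities of Section \ref{sec-pre}. The transformation of $u$ is that of the Borweins' cubic arithmetic-geometric mean \cite{BB}. Alternating between two modules goes back to Watson and Atkin, and modules with two generators were used for $c\phi_2(n)$ by Paule and Radu \cite{PR}. The use of power series in place of polynomials is suggested by the theory of overconvergent modular forms \cite{Katz}, although none of that theory is needed. Our contribution is the pair of modules in Definition \ref{modules}, on which the action of $U_3$ can be seen directly.

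Section \ref{sec-pre} fixes the notation and rewrites the generating function. Section \ref{sec-mod} records the effect of $q\mapsto q^{1/3}$, and Section \ref{sec-main} deduces Theorem \ref{main}.

\section{Preliminaries}\label{sec-pre}

All series are formal Laurent series in a fractional power of $q$. We write
\[
\wt f(q):=f(q^{1/3}),\qquad K:=\Z((q^{1/4})).
\]
Let $P:\Z((q^{1/12}))\to K$ be the $K$-linear map that deletes every term whose exponent is not in $\frac14\Z$.

\begin{definition}
The operator $U=U_3:K\to K$ is given by $U(f):=P(\wt f\,)$, that is,
\[
U\Bigl(\sum_nf_nq^{n/4}\Bigr)=\sum_nf_{3n}q^{n/4}.
\]
Put $L_0:=\sum_{n\geq0}c\phi_6(n)q^{(4n-1)/4}$ and $L_\alpha:=U(L_{\alpha-1})$ for $\alpha\geq1$.
\end{definition}

The least non-negative solution of $4\lambda\equiv1\pmod{3^\alpha}$ is $\lambda_\alpha$. Hence, for $\alpha\geq1$,
\begin{equation}\label{L-alpha}
L_\alpha=q^{e/4}\sum_{n=0}^\infty c\phi_6(3^\alpha n+\lambda_\alpha)q^n,
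\end{equation}
where $e=1$ for odd $\alpha$ and $e=3$ for even $\alpha$.

The pentagonal number theorem states that
\[
\eta=\eta(q):=q^{1/24}\prod_{n=1}^\infty(1-q^n)=\sum_{n\in\Z}(-1)^nq^{\frac32(n+\frac16)^2}.
\]
With $Q(x,y):=x^2+xy+y^2$ and $\omega:=e^{2\pi i/3}$, the cubic theta functions are
\[
a:=\sum_{m,n\in\Z}q^{Q(m,n)},\quad
b:=\sum_{m,n\in\Z}\omega^{m-n}q^{Q(m,n)},\quad
c:=\sum_{m,n\in\Z}q^{Q(m+\frac13,n+\frac13)}.
\]
Their basic properties are due to J. M. and P. B. Borwein \cite{BB}; elementary proofs are given in \cite[Section 2]{BBG}.

\begin{lemma}[\cite{BB,BBG}]\label{cubic}
We have
\[
\wt a=a+2c,\quad \wt b=a-c,\quad a^3=b^3+c^3,\quad
b=\frac{\eta(q)^3}{\eta(q^3)},\quad c=\frac{3\eta(q^3)^3}{\eta(q)}.
\]
\end{lemma}

For rational $r$ we also use the series
\[
\theta_r:=\sum_{x\in r+\Z}q^{x^2},\qquad T_r:=\sum_{x\in r+\Z}q^{3x^2},
\]
which are unchanged by $r\mapsto r+1$ and by $r\mapsto-r$.

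\begin{definition}
Let
\[
u:=\frac ca,\quad g:=\frac{\eta^2}a,\quad
A:=\frac{\theta_0}a,\quad B:=\frac{\theta_{1/2}}a,\quad
C:=\frac{T_0}a,\quad D:=\frac{T_{1/2}}a.
\]
\end{definition}

Since $a\in1+q\Z[[q]]$, we have
\begin{equation}\label{support}
u\in q^{1/3}\Z[[q]],\qquad g\in q^{1/12}(1+q\Z[[q]]),\qquad A,B,C,D\in K.
\end{equation}
Lemma \ref{cubic} gives $c(a^3-c^3)=cb^3=3\eta^8$, so
\begin{equation}\label{u-g}
u=\frac{3g^4}{1-u^3}.
\end{equation}

\begin{lemma}\label{theta}
We have $T_{1/3}/a=uC-gB$ and $T_{1/6}/a=uD+gA$.
\end{lemma}

\begin{proof}
Write $Q(x,y)=(x+\frac y2)^2+3(\frac y2)^2$, and split the sums defining $a$ and $c$ by the parity of $n$. This gives
\[
a=\theta_0T_0+\theta_{1/2}T_{1/2},\qquad c=\theta_{1/2}T_{1/6}+\theta_0T_{1/3}.
\]
Squaring the pentagonal number series and splitting by the parity of $m+n$ gives
\[
\eta^2=\sum_{m,n\in\Z}(-1)^{m+n}q^{3(\frac{m-n}2)^2+3(\frac{m+n}2+\frac16)^2}=T_0T_{1/6}-T_{1/2}T_{1/3}.
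\]
Therefore $aT_{1/3}-cT_0=-\eta^2\theta_{1/2}$ and $aT_{1/6}-cT_{1/2}=\eta^2\theta_0$. Divide by $a^2$.
\end{proof}

\begin{lemma}\label{L0}
We have
\[
L_0=(1+2u^3)g^{-3}C-\frac{18g^6B}{(1-u^3)^2}.
\]
\end{lemma}

\begin{proof}
Suppose that $m_1+m_2+m_3=s$. Then
\[
\tfrac12(m_1^2+m_2^2+m_3^2)=\tfrac{s^2}6+Q(m_1-\tfrac s3,m_2-\tfrac s3).
\]
So the sum of $q^{(m_1^2+m_2^2+m_3^2)/2}$ over all such integer triples is $q^{s^2/6}a$ if $3\mid s$, and $q^{s^2/6}c$ otherwise. In \eqref{andrews} with $k=6$, group the variables into two triples with sums $s$ and $-s$. We obtain
\[
\eta^6L_0=a^2\sum_{3\mid s}q^{s^2/3}+c^2\sum_{3\nmid s}q^{s^2/3}=a^2T_0+2c^2T_{1/3}.
\]
After division by $a^3$, Lemma \ref{theta} turns this into $g^3L_0=C+2u^2(uC-gB)$. Now apply \eqref{u-g} to the term containing $B$.
\end{proof}

\section{Modular equations}\label{sec-mod}

\begin{definition}
Let $S:=\Z[[u]]$ and $R:=\Z[[u^3]]$, regarded as subrings of $\Z[[q^{1/3}]]$ and $\Z[[q]]$, respectively. Put
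\[
v:=\frac1{1+2u},\qquad \rho:=\frac{1-u}{1+2u}=1-3uv.
\]
\end{definition}

Both $v$ and $\rho$ are units of $S$, and $1-u^3$ is a unit of $R$.

\begin{lemma}\label{mod-eq}
We have
\begin{gather}
\wt u^{\,3}=1-\rho^3,\qquad \wt g^{\,3}=\rho^2vg,\label{mod-1}\\
\wt A=C-2vgB,\qquad \wt B=D+2vgA,\qquad \wt C=vA,\qquad \wt D=vB.\label{mod-2}
\end{gather}
Moreover, $\wt r\in S$ for every $r\in R$.
\end{lemma}

\begin{proof}
By Lemma \ref{cubic}, we have $1/\wt a=v/a$, $\wt b/\wt a=\rho$ and $\wt\eta^{\,3}=\wt b\,\eta$. Hence
\[
\wt u^{\,3}=1-(\wt b/\wt a)^3=1-\rho^3,\qquad
\wt g^{\,3}=\wt b^{\,2}\eta^2/\wt a^{\,3}=\rho^2vg.
\]
Splitting the summation index modulo $3$ gives $\wt\theta_0=T_0+2T_{1/3}$ and $\wt\theta_{1/2}=T_{1/2}+2T_{1/6}$. So, by Lemma \ref{theta},
\[
\wt A=v\bigl((1+2u)C-2gB\bigr),\qquad \wt B=v\bigl((1+2u)D+2gA\bigr).
\]
These are the first two formulas in \eqref{mod-2}, and the other two follow from $\wt T_r=\theta_r$. Finally, $\wt u^{\,3}=1-\rho^3\in uS$, so every power series in $\wt u^{\,3}$ with integer coefficients lies in $S$.
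\end{proof}

\begin{lemma}\label{projection}
For every $X\in K$,
\begin{align*}
P(g^{-1}XS)&\subseteq3g^3XR,& P(gXS)&\subseteq9g^9XR,\\
P(g^2XS)&\subseteq3g^6XR,& P(g^3XS)&\subseteq g^3XR.
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{support}, the series $g^iu^nX$ lies in $q^{(i+4n)/12}K$. Thus $P$ fixes it if $3\mid i+n$, and sends it to $0$ otherwise. Choose $j\in\{0,1,2\}$ with $3\mid i+j$. Applying $P$ term by term and then using \eqref{u-g}, we get
\[
P(g^iXS)\subseteq g^iu^jXR=3^jg^{i+4j}XR.
\]
Take $i=-1,1,2,3$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-main}

\begin{definition}\label{modules}
Define two $R$-submodules of $K$ by
\[
M:=g^3AR+3g^6DR,\qquad N:=g^6BR+3g^9CR.
\]
\end{definition}

\begin{lemma}\label{step}
We have $U(M)\subseteq3N$ and $U(N)\subseteq M$.
\end{lemma}

\begin{proof}
By Lemma \ref{mod-eq}, the map $f\mapsto\wt f$ sends
\begin{align*}
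g^3AR&\ \text{ into }\ gCS+g^2BS,& g^6DR&\ \text{ into }\ g^2BS,\\
g^6BR&\ \text{ into }\ g^2DS+g^3AS,& g^9CR&\ \text{ into }\ g^3AS.
\end{align*}
Lemma \ref{projection} now gives
\begin{align*}
U(M)&\subseteq P(gCS+g^2BS)\subseteq9g^9CR+3g^6BR=3N,\\
U(N)&\subseteq P(g^2DS+g^3AS)\subseteq3g^6DR+g^3AR=M.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{start}
We have $L_1\in9M$.
\end{lemma}

\begin{proof}
The second term in Lemma \ref{L0} lies in $9N$, so $U$ sends it into $9M$. For the first term $f=(1+2u^3)g^{-3}C$, Lemma \ref{mod-eq} and $\rho\in1+3S$ give
\[
\wt f=(3\rho^{-2}-2\rho)\,g^{-1}A\in g^{-1}A+3g^{-1}AS.
\]
Since $g^{-1}A\in q^{-1/12}K$, we have $P(g^{-1}A)=0$. Hence $U(f)\in9g^3AR\subseteq9M$ by Lemma \ref{projection}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Start from Lemma \ref{start} and apply the two inclusions of Lemma \ref{step} in turn. For every $k\geq1$ this yields
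\begin{equation}\label{final}
L_{2k-1}\in3^{k+1}M,\qquad L_{2k}\in3^{k+2}N.
\end{equation}
All series in $M$ and $N$ have integer coefficients. So every coefficient of $L_\alpha$ is divisible by $3^{\lfloor\alpha/2\rfloor+2}$, and the theorem follows from \eqref{L-alpha}.
\end{proof}

We close with two by-products of the argument.

\begin{remark}
The exponent in Theorem \ref{main} is best possible for every $\alpha$. Let $f=g^3Ar+3g^6Dr'$ with $r,r'\in R$. Its coefficient of $q^{1/4}$ is the constant term $r_0$ of $r$. The proof of Lemma \ref{step} shows that
\[
U(f)\equiv P(-2\rho^2v^2\,\wt r\,g^2B)\pmod{9K}.
\]
Modulo $3S$ we have $\rho\equiv1$ and $\wt r\equiv r_0$, so the coefficient of $u$ in $-2\rho^2v^2\,\wt r$ is $8r_0$ modulo $3$. As $ug^2B=6q^{3/4}+\cdots$, the coefficient of $q^{3/4}$ in $U(f)$ is $48r_0\equiv3r_0$ modulo $9$. Since $c\phi_6(1)=36$ and $\lambda_{2k}=\lambda_{2k+1}$, induction with \eqref{L-alpha} and \eqref{final} gives
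\[
c\phi_6(\lambda_\alpha)\equiv3^{\lfloor\alpha/2\rfloor+2}\pmod{3^{\lfloor\alpha/2\rfloor+3}}.
\]
\end{remark}

\begin{remark}
In \cite{CY2}, Chen and Yin used an Atkin--Lehner involution to transfer Theorem \ref{main} to the function $c\psi_{6,0}(n)$, which is given by
\[
\sum_{n=0}^\infty c\psi_{6,0}(n)q^{n+1/2}=\eta^{-6}
\sum_{\substack{m_1,\dots,m_6\in\frac12+\Z\\ m_1+\dots+m_6=0}}q^{(m_1^2+\dots+m_6^2)/2}.
\]
The grouping in the proof of Lemma \ref{L0} shows that this series equals
\[
\eta^{-6}(a^2T_{1/2}+2c^2T_{1/6})=(1+2u^3)g^{-3}D+\frac{18g^6A}{(1-u^3)^2}.
\]
This is the formula for $L_0$ with $(A,B,C,D)$ replaced by $(B,-A,D,-C)$. The replacement preserves \eqref{support} and \eqref{mod-2}, so the proof of \eqref{final} applies unchanged. We recover their theorem that $3^{\lfloor\alpha/2\rfloor+2}$ divides $c\psi_{6,0}(n)$ whenever $\alpha\geq1$ and $2n\equiv-1\pmod{3^\alpha}$.
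\end{remark}

\end{document}
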